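\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\one}[1]{\mathbf 1_{\{#1\}}}
\DeclareMathOperator{\sgn}{sign}

\begin{document}

\title[Threshold estimation with Gaussian memory and unit roots]{Threshold estimation in autoregression with general Gaussian memory and with unit roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the limit distribution of the Bayes and maximum likelihood estimators of the threshold in a first order autoregression driven by stationary Gaussian noise. If both slopes are less than one in modulus, the noise need only be ergodic and nondeterministic. The limit is governed by Kolmogorov's interpolation error, and is a Laplace law when this error vanishes. For invertible ARMA noise we treat all slopes. The rate is $n$ in the ergodic region and $\sqrt n$, with a mixed limit law, on its null recurrent boundary. Beyond the boundary no consistent estimator exists.
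\end{abstract}
\maketitle

\section{Introduction: the setting and the main results}

Consider the threshold autoregression (TAR)
\begin{equation}\label{ar}
X_j=f(X_{j-1},\theta)+\epsilon_j,\quad j\ge1,\qquad
f(x,\theta):=\big(\rho^+\one{x\ge\theta}+\rho^-\one{x<\theta}\big)x,
\end{equation}
with known slopes $\rho^+\ne\rho^-$. The threshold lies in a bounded open set $\Theta\not\ni0$, and the data are $X^n=(X_0,\dots,X_n)$. The noise $(\epsilon_j)_{j\in\Z}$ is a centered stationary Gaussian sequence with known law, independent of $X_0\sim N(0,1)$.

For independent noise, the process is ergodic exactly when
\begin{equation}\label{E}\tag{E}
\rho^+<1,\qquad \rho^-<1,\qquad \rho^+\rho^-<1
\end{equation}
(see \cite{CPTW}). In ergodic models, threshold estimators converge at rate $n$ to functionals of a compound Poisson process \cite{Ch93,ChK12,CKl}. Least squares results of the same type hold for threshold ARMA and moving average models \cite{LLL11,LLL13}. The work closest to ours is that of Chigansky and Kutoyants \cite{CK}, who found the limit of the Bayes estimator in \eqref{ar} under two assumptions:
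\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item $|\rho^\pm|<1$;
\item the noise is white noise plus the output of a stable finite dimensional linear recursion.
\end{enumerate}
Their proof rests on geometric mixing. They suggest fractional noise as a possible extension, and they pose the null recurrent case as a problem that is open even for independent noise.

For nonstationary TAR models, \cite{LLS,GTY} give limit laws for estimators of the slopes. The rate $\sqrt n$ and mixed Poisson limits for a threshold were recently obtained in two other models. Brutsche, Hahn and Rohde \cite{BHR} treat oscillating Brownian motion by means of its self-similarity. Chen and Stengos \cite{CS} treat a regression whose threshold variable is a nearly integrated linear process, which does not depend on the threshold. The model \eqref{ar} has neither property.

In this paper we relax both (i) and (ii). Write $\E\epsilon_0\epsilon_k=\int_{-\pi}^{\pi}e^{ik\lambda}F(d\lambda)$, and let $g/2\pi$ be the density of the absolutely continuous part of $F$. The noise is ergodic and nondeterministic if and only if
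\begin{equation}\label{N}\tag{N}
F\text{ has no atoms}\qquad\text{and}\qquad\int_{-\pi}^{\pi}\ln g(\lambda)\,d\lambda>-\infty .
\end{equation}
For the true value $\theta_0$, put
$$
\kappa:=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{d\lambda}{g(\lambda)}\in(0,\infty],\qquad
\beta^2:=\theta_0^2(\rho^+-\rho^-)^2\kappa .
$$
By Kolmogorov's formula, $1/\kappa$ is the variance of $\epsilon_0$ given all the other $\epsilon_j$.

Let $L_n(X^n;\theta)$ be the likelihood. The Bayes estimator $\widetilde\theta_n$ is the posterior mean for a continuous positive prior density $\pi(\cdot)$ on $\Theta$. The maximum likelihood estimator $\widehat\theta_n$ is the midpoint of the convex hull of the maximizers of $L_n$. Set $\mathcal E_n(\theta):=(\widetilde\theta_n-\theta,\widehat\theta_n-\theta)$.

To describe the limits, take unit rate Poisson processes $\Pi^\pm$ and $N(0,1)$ variables $\eps_j^\pm$ and $N$, all independent. With $\pm$ denoting the sign of $u$, let
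\begin{equation}\label{Z}
Z(u):=\begin{cases}
\exp\sum_{j=1}^{\Pi^\pm(|u|)}\big(\beta\eps^\pm_j-\tfrac12\beta^2\big),&\beta<\infty,\\[3pt]
\one{\Pi^\pm(|u|)=0},&\beta=\infty .
\end{cases}
\end{equation}
Put $U_\beta:=(\tilde u,\hat u)$, where $\tilde u=\int uZ(u)du\big/\int Z(u)du$ and $\hat u$ is the midpoint of the interval on which $Z$ is maximal.

\begin{thm}\label{T1}
Assume \eqref{E} and \eqref{N}. If one of the slopes is $\le-1$, assume also that
\begin{equation}\label{P}\tag{P}
\int_{-\pi}^{\pi}\frac{|Q(e^{i\lambda})|^2}{g(\lambda)}\,d\lambda<\infty\quad\text{for some polynomial }Q\ne0 .
\end{equation}
Then under $\P_{\theta_0}$ the empirical distribution of the sample converges in probability to a nonrandom law with a positive continuous density $p(\cdot\,;\theta_0)$. With $\varpi:=p(\theta_0;\theta_0)$,
$$
\lim_n\E_{\theta_0}\phi\big(n\,\mathcal E_n(\theta_0)\big)=\E\phi(U_\beta/\varpi)
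$$
for every continuous $\phi$ of polynomial growth, uniformly in $\theta_0$ on compact subsets of $\Theta$.
\end{thm}

Condition \eqref{P} holds whenever $\kappa<\infty$. It also holds for all ARMA and fractional ARIMA noises, invertible or not. The next theorem covers the remaining slopes.

\begin{thm}\label{T2}
{\rm(a)} Let the noise be ARMA with $g>0$ everywhere, for instance white. Let the slopes lie on the boundary of \eqref{E}, that is,
$$
\rho^+=1>\rho^-,\qquad\text{or}\qquad\rho^-=1>\rho^+,\qquad\text{or}\qquad\rho^+\rho^-=1,\ \rho^\pm<0 .
$$
Then for each $\theta_0\in\Theta$, under $\P_{\theta_0}$,
$$
\sqrt n\,\mathcal E_n(\theta_0)\Longrightarrow\frac{U_\beta}{\varpi|N|},
$$
with the constant $\varpi\in(0,\infty)$ given in \eqref{varpi}.

{\rm(b)} If the slopes lie outside the closure of \eqref{E}, there is no consistent estimator of $\theta$, whatever the spectral measure $F$.
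\end{thm}

For example, if $\rho^+=1$, then
$$
\varpi=\frac{\sqrt{g(0)}\;p_\nu(\theta_0)}{(\rho^--1)\int_{-\infty}^{\theta_0}x\,p_\nu(x)dx}.
$$
Here $p_\nu$ is the $X$-marginal density of the infinite invariant measure of the Markov chain formed by $X$ and the state of the noise.

Both limit theorems come from the following result, which involves only the occupation measure and makes no stability assumption.

\begin{thm}\label{T3}
Let $\int\ln g>-\infty$, $\vt_n\to\theta_0\in\Theta$ and $r_n\to\infty$. Suppose that under $\P_{\vt_n}$ the measures $\mu_n:=r_n^{-1}\sum_{j<n}\delta_{X_j}$ converge in distribution, in the vague topology, to an a.s.\ nonzero random Radon measure $\mu$. Then $\mu$ has a positive continuous density $p$. If either $\kappa<\infty$, or $r_n=n$ and $\mu$ is nonrandom, then
$$
r_n\,\mathcal E_n(\vt_n)\Longrightarrow U_\beta/p(\theta_0),
$$
with $U_\beta$ independent of $p$.
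\end{thm}

\subsection{Scope of the results}\

\medskip\noindent
{\bf 1.} Theorem \ref{T1} extends the main theorem of \cite{CK}, keeping its uniformity and its convergence of moments. (There the noise starts from a nonstationary Gaussian law, a choice that the authors note to be immaterial.) Neither half of \eqref{N} can be dropped; see Section \ref{sec-ex}. Theorem \ref{T2}(a) solves the null recurrent problem of \cite{CK} for their Gaussian model. Since $\E|N|^{-1}=\infty$, the limit there has no finite mean.

\medskip\noindent
{\bf 2.} The rates are optimal. For a given noise path, the thresholds $\theta_0$ and $\theta_0+u/r_n$ produce the same sample unless some $X_j$ falls between them. By the proof below, the probability of the latter tends to $1-\E e^{-|u|p(\theta_0)}<1$. So no estimator has error $o_\P(1/r_n)$ uniformly near $\theta_0$.

\medskip\noindent
{\bf 3.} We do not know whether \eqref{P} is needed when a slope is $\le-1$. On the boundary of \eqref{E} with fractional noise, Theorem \ref{T3} reduces the problem to an occupation limit, which we do not establish. Non-Gaussian noise is not considered.

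\medskip
Section \ref{sec-pf} contains the proofs, which follow the likelihood ratio method of \cite{IH}. Section \ref{sec-ex} gives examples. The occupation limits are derived in Appendix \ref{app}.

\section{The proofs of the theorems}\label{sec-pf}

\subsection{The notations}
We work under the hypotheses of Theorem \ref{T3}, write $\P=\P_{\vt_n}$, and take $n$ large. Positive constants $c,C$ do not depend on $n$ and may change from line to line. We write $x_\pm$ for the positive and negative parts of $x$, $\|\cdot\|$ for the Euclidean norm, and $|B|$ for the length or the cardinality of a set. Fix a compact interval $I$ containing the $2$-neighborhood of $\Theta$. Finally, $\F_j:=\sigma(X_0,\dots,X_j)$, and $\F_{-1}$ is trivial.

\subsection{Preliminaries}
We use the following classical facts of prediction theory (see \cite{GS,Bi}). If $\int\ln g>-\infty$, the noise has the Wold decomposition
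$$
\epsilon_j=\sum_{k\ge0}b_k\omega_{j-k}+\epsilon_j^{\rm det},
$$
where the $\omega_j$ are its i.i.d.\ $N(0,1)$ innovations and $\epsilon^{\rm det}$ is measurable with respect to the remote past. The function $b(z)=\sum b_kz^k$ is outer, $|b|^2=g$ on the unit circle, and $b_0>0$. The Taylor coefficients $a_k$ of $1/b$ satisfy $\sum a_k^2=\kappa$, whether or not $\kappa$ is finite. Put $\kappa_K:=\sum_{k<K}a_k^2$.

Orthonormalizing $\epsilon_1,\epsilon_2,\dots$ gives i.i.d.\ $N(0,1)$ variables
$$
e_j=\sum_{k<j}a_{j,k}\,\epsilon_{j-k},\qquad a_{j,0}=1/\sigma_j,\qquad\sigma_j\downarrow b_0 .
$$
Since $e_j-\omega_j\to0$ in $L^2$, we have $\E\epsilon_je_{j-k}\to b_k$. Inverting the triangular matrix of these covariances gives $a_{j,k}\to a_k$ as $j\to\infty$.

Let $e=(e_1,\dots,e_n)$, and define deterministic vectors $w_j\in\R^n$ by $e=\sum_{j<n}\epsilon_{j+1}w_j$. Thus $w_j$ has the entry $a_{l,l-j-1}$ at each position $l>j$ and zeros elsewhere. The variable $\eta_j:=\langle w_j,e\rangle$ is independent of $\F_j$. The number $\|w_j\|^2$ is a diagonal entry of the inverse covariance matrix of $(\epsilon_1,\dots,\epsilon_n)$, so it is the reciprocal of the variance of $\epsilon_{j+1}$ given the other $n-1$ variables. Hence
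\begin{equation}\label{w}
\|w_j\|^2\le\kappa .
\end{equation}
For $\theta=\vt_n+u/r_n\in I$, put $d_j:=f(X_j,\theta)-f(X_j,\vt_n)$ and $V=(V_1,\dots,V_n):=\sum_{j<n}d_jw_j$. Then
\begin{equation}\label{Zn}
Z_n(u):=\frac{L_n(X^n;\theta)}{L_n(X^n;\vt_n)}=\exp\Big(\langle V,e\rangle-\tfrac12\|V\|^2\Big).
\end{equation}
This is a step function, with jumps only at the points $u_j:=r_n(X_j-\vt_n)$, $j<n$. Since $V_l$ is $\F_{l-1}$-measurable,
\begin{equation}\label{hel}
\E\,Z_n^{1/2}(u)\,e^{\|V\|^2/8}=1 .
\end{equation}

Given $\F_{j-1}$, the variable $X_j=m_j+\sigma_je_j$ has the $N(m_j,\sigma_j^2)$ density, denoted by $p_j$. Here $m_0=0$, $\sigma_0=1$ and $e_0=X_0$. These densities are uniformly bounded, and
\begin{equation}\label{pm}
p_j(x\pm1)=p_j(x)\exp\Big(\mp\frac{x-m_j}{\sigma_j^2}-\frac1{2\sigma_j^2}\Big).
\end{equation}
Define
$$
\Lambda_n(x):=\sum_{j<n}p_j(x),\qquad H_n:=\sum_{j<n}\ \min_{|x-\vt_n|\le1}p_j(x).
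$$

\begin{lem}\label{L1}
The measure $\mu$ has a positive continuous density $p$, and $\Lambda_n/r_n\Rightarrow p$ in the topology of locally uniform convergence. The sequence $r_n/H_n$ is tight.
\end{lem}

\begin{proof}
Let $h\in C_c(\R)$, $0\le h\le1$. Stop the martingale $\sum_{j<k}\big(h(X_j)-\int hp_j\big)$ when $\sum_{j<k}h(X_j)$ first exceeds $Tr_n$. The stopped martingale has variance at most $Tr_n+1$. As $\mu_n(h)$ is tight, it follows that $\mu_n(h)-r_n^{-1}\int h\Lambda_n\to0$ in probability. Thus $r_n^{-1}\Lambda_n(x)dx\Rightarrow\mu$. By Skorokhod's representation we may regard this convergence as almost sure.

With $s=\min(b_0,1)$, each function $e^{x^2/2s^2}p_j(x)$ is log-convex, and hence so is $e^{x^2/2s^2}\Lambda_n(x)/r_n$. Nonnegative convex functions with locally bounded integrals are locally bounded and locally equi-Lipschitz. Their vague convergence is therefore locally uniform. The limit is log-convex and not identically zero, so it is positive everywhere.

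The $j$-th term of $H_n$ is the smaller of $p_j(\vt_n\pm1)$. The inequality $\min(x,y)\ge xy/(x+y)$, \eqref{pm} and the Cauchy--Schwarz inequality give
$$
H_n\ge c\sum_{j<n}\frac{p_j(\vt_n)^2}{p_j(\vt_n-1)+p_j(\vt_n+1)}\ge\frac{c\,\Lambda_n(\vt_n)^2}{\Lambda_n(\vt_n-1)+\Lambda_n(\vt_n+1)},
$$
which proves the last claim.
\end{proof}

For $T>0$, let $\chi_j$ be the indicator of the event $\{\max_I\Lambda_{j+1}\le Tr_n\}\in\F_{j-1}$, and let $G_n:=\{\chi_j=1\text{ for all }j<n\}$. By Lemma \ref{L1}, $\liminf_n\P(G_n)\to1$ as $T\to\infty$. If $r_n=n$, then $G_n$ is the sure event for large $T$.

For an interval $B\subset I$ and variables $Y_j\ge0$ with $\E(Y_j|\F_j)\le y$, conditioning gives
\begin{equation}\label{comp}
\E\sum_{j<n}\chi_j\one{X_j\in B}Y_j\le y\,\E\int_B\sum_{j<n}\chi_jp_j\le y\,Tr_n|B| .
\end{equation}
For $Y_j=\sum_{j<i<n}\chi_i\one{X_i\in B}$, the same computation shows that one can take $y=Tr_n|B|$. Thus
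\begin{equation}\label{two}
\P\big(G_n,\ B\text{ contains two of }X_0,\dots,X_{n-1}\big)\le(Tr_n|B|)^2 .
\end{equation}

\subsection{Convergence on bounded intervals}
For $A>0$, put
$$
B^+:=[\vt_n,\vt_n+A/r_n),\qquad B^-:=[\vt_n-A/r_n,\vt_n),
$$
and let $J^\pm:=\{j<n:X_j\in B^\pm\}$, $J:=J^+\cup J^-$. By \eqref{comp}, $\E|J|\mathbf 1_{G_n}\le2TA$, so $|J|=O_\P(1)$. Also $\P(j\in J|\F_{j-1})\le CA/r_n$. Apply \eqref{comp} with $Y_j=|J\cap(j,j+K]|$. For each fixed $K$ we get, with probability tending to one,
\begin{equation}\label{sep}
J\subset(K,n-K)\qquad\text{and}\qquad|i-j|>K\ \text{ for distinct }i,j\in J .
\end{equation}

The difficulty in the next lemma is that the intensity $p(\theta_0)$ is random and depends on the same path as the points $u_j$. We deal with this by resampling the points. The device is suggested by the classical characterization of mixed Poisson processes through exchangeability \cite{Ka}.

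\begin{lem}\label{L2}
Let $\kappa<\infty$. The point process $\{(u_j,\eta_j):j<n\}$ converges in distribution, on every strip $[-A,A]\times\R$, to a process which, given $p$, is Poisson with intensity $p(\theta_0)du\otimes N(0,\kappa)$. Moreover, uniformly in $|u|\le A$,
\begin{equation}\label{expand}
\ln Z_n(u)=\sum_{j:\,d_j\ne0}\Big(\mp\theta_0(\rho^+-\rho^-)\eta_j-\tfrac12\beta^2\Big)+o_\P(1),
\end{equation}
where $\pm$ is the sign of $u$ and the sum runs over the points $u_j$ between $0$ and $u$.
\end{lem}

\begin{proof}
For $j\le n-K$, let $w_j^K$ have the entries $a_0,\dots,a_{K-1}$ at positions $j+1,\dots,j+K$ and zeros elsewhere. Since $\langle w_j,w_j^K\rangle\to\kappa_K$, \eqref{w} gives
\begin{equation}\label{trunc}
\|w_j-w_j^K\|^2\le\kappa-\kappa_K+o(1),\qquad j\to\infty,
\end{equation}
uniformly in $n\ge j+K$. Together with \eqref{sep}, this shows that
$$
\max_{i,j\in J}\big|\langle w_i,w_j\rangle-\kappa\one{i=j}\big|\to0\quad\text{in probability}.
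$$
Now \eqref{expand} follows from \eqref{Zn}.

Let $\psi:\R^2\to[0,1]$ be Lipschitz, with $\psi(u,y)=0$ for $|u|\ge A_0$. Put $\psi^\pm(y):=\int_{\R_\pm}\psi(u,y)du$. It remains to prove
\begin{equation}\label{pgf}
\E\prod_{j<n}\big(1-\psi(u_j,\eta_j)\big)\to\E\exp\Big(-p(\theta_0)\,\E(\psi^++\psi^-)(\sqrt\kappa N)\Big).
\end{equation}

\emph{Step 1: resampling.} Fix $A>A_0$. Form $X^*$ from $X^n$ by replacing each $X_j$, $j\in J^\pm$, with an independent uniform point of $B^\pm$. A star will mark statistics computed from $X^*$. The resampling kernel is reversible with respect to Lebesgue measure on $\R^{n+1}$. So the total variation distance between the laws of $(X^n,X^*)$ and $(X^*,X^n)$ equals
\begin{equation}\label{tv}
\E\big(1-L_n(X^*;\vt_n)/L_n(X^n;\vt_n)\big)_+ .
\end{equation}
The function $f(\cdot,\vt_n)$ is linear on each of $B^\pm$. Hence, when $0\notin J$,
$$
e^*-e=\sum_\pm\sum_{j\in J^\pm}(X_j^*-X_j)(w_{j-1}-\rho^\pm w_j).
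$$
By \eqref{w}, $\|e^*-e\|=O_\P(1/r_n)$. Also
$$
|\langle e^*-e,e\rangle|\le\frac{CA}{r_n}\sum_{j\in J}\big(|\eta_{j-1}|+|\eta_j|\big).
$$
The last sum is $O_\P(1)$. Indeed, $\eta_j$ and $\eta_{j-1}-e_j/\sigma_j$ are independent of $\F_j$ and have variance at most $\kappa$, so \eqref{comp} applies to them. Further, \eqref{pm} gives $|x-m_j|p_j(x)\le C\big(p_j(x-1)+p_j(x+1)\big)$, whence $\E\sum_{j\in J}\chi_j|e_j|\le CTA$.

The logarithm of the ratio in \eqref{tv} is $-\langle e^*-e,e\rangle-\frac12\|e^*-e\|^2$, so \eqref{tv} tends to zero. Thus we may replace $(u_j,\eta_j)$ by $(u_j^*,\eta_j^*)$ in \eqref{pgf}. Since $|\eta_j^*-\eta_j|\le\sqrt\kappa\|e^*-e\|$, we may then replace $\eta_j^*$ by $\eta_j$. Averaging over the $u_j^*$, we find that the left side of \eqref{pgf} equals
\begin{equation}\label{avg}
\E\prod_\pm\prod_{j\in J^\pm}\Big(1-\frac{\psi^\pm(\eta_j)}A\Big)+o(1).
\end{equation}

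\emph{Step 2: a law of large numbers.} We claim that
\begin{equation}\label{lln}
\frac1A\sum_{j\in J^\pm}\psi^\pm(\eta_j)-\frac{\Lambda_n(\vt_n)}{r_n}\,\E\psi^\pm(\sqrt\kappa N)\to0
\end{equation}
in probability, as $n\to\infty$ and then $A\to\infty$. Replace $\eta_j$ by $\eta_j^K:=\sum_{k<K}a_ke_{j+1+k}$. By \eqref{sep}, any fixed number of indices near $0$ and $n$ can be ignored. For the other indices, \eqref{comp} and \eqref{trunc} bound the mean absolute error on $G_n$ by $CT\sqrt{\kappa-\kappa_K}+o(1)$, with $C$ independent of $A$.

Next, the variable
$$
\chi_j\Big(\one{X_j\in B^\pm}\psi^\pm(\eta_j^K)-\E\psi^\pm(\sqrt{\kappa_K}N)\int_{B^\pm}p_j\Big)
$$
is $\F_{j+K}$-measurable and has mean zero given $\F_{j-1}$. These variables are thus uncorrelated at lags greater than $K$, and their sum has variance at most $CKTA$. By Lemma \ref{L1}, $\int_{B^\pm}\Lambda_n=A\Lambda_n(\vt_n)/r_n+o_\P(1)$. Letting $n$, $A$, $K$ and $T$ tend to infinity in this order proves \eqref{lln}.

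Finally, the product in \eqref{avg} differs from $\exp\big(-A^{-1}\sum_\pm\sum_{j\in J^\pm}\psi^\pm(\eta_j)\big)$ by at most $C|J|/A^2$. So \eqref{pgf} follows from \eqref{lln} and Lemma \ref{L1}.
\end{proof}

\begin{lem}\label{L3}
Let $\kappa=\infty$, $r_n=n$, and let $\mu$ be nonrandom. Let $-\tau_n^-$ and $\tau_n^+$ be the points $u_j$ nearest to zero on the left and on the right. Then $(\tau_n^-,\tau_n^+)$ converges in distribution to a pair of independent exponential variables with rate $p(\theta_0)$, and for every $A$
$$
\sup_{|u|\le A}\big|Z_n(u)-\one{-\tau_n^-<u\le\tau_n^+}\big|\to0\quad\text{in probability}.
$$
\end{lem}

\begin{proof}
Let $B=[\vt_n-s/n,\vt_n+t/n]$ and $\alpha_j=\int_Bp_j\le C/n$. Successive conditioning gives $\E\prod_{j<n}\one{X_j\notin B}(1-\alpha_j)^{-1}=1$. The product $\prod_{j<n}(1-\alpha_j)^{-1}$ is bounded, and by Lemma \ref{L1} it converges in probability to $e^{p(\theta_0)(s+t)}$. This proves the first claim.

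Clearly $Z_n=1$ on $(-\tau_n^-,\tau_n^+]$. Fix $u$. If it lies outside this interval, let $i$ be the first index with $d_i\ne0$. By \eqref{sep}, outside an event of vanishing probability,
$$
\|V\|^2\ge d_i^2\sum_{k<K}a_{i+1+k,k}^2\ge c\,\kappa_K .
$$
Since $\kappa_K\to\infty$, \eqref{hel} gives the required convergence at the point $u$.

Now take a grid of mesh $\delta$ in $[-A,A]$. By \eqref{two}, with probability at least $1-CA\delta$ no cell contains two of the $u_j$. In that case the supremum is attained on the grid. Let $n\to\infty$ and then $\delta\to0$.
\end{proof}

\subsection{Tightness}
Put $\mathbb U_n:=r_n(\Theta-\vt_n)$.

\begin{lem}\label{L4}
There is $c>0$ such that for all integers $k,q\ge1$ and all $s,T>0$,
$$
\P\Big(\sup_{u\in\mathbb U_n,\ k\le|u|\le k+1}Z_n(u)>k^{-q},\ H_n\ge sr_n,\ G_n\Big)\le2T^2k^{-q}+4k^{2q}e^{-csk}.
$$
\end{lem}

\begin{proof}
Let $\theta=\vt_n+u/r_n\in I$. Let $D$ be the open interval of length $c_0|\theta-\vt_n|$ that starts at $\vt_n$ and points towards $\theta$. Let $D'$ be its reflection about $\vt_n$. We choose $c_0\le1$ so that $|D|\le\min(1,|\theta_0|/4)$ for all $\theta\in I$.

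We have $V_{j+1}=d_j/\sigma_{j+1}+R_j$, where $R_j$ is $\F_{j-1}$-measurable. If $X_j\in D'$, then $V_{j+1}=R_j$. If $X_j\in D$, then $|V_{j+1}-R_j|\ge2c_1$ for a constant $c_1>0$. So, whatever the value of $R_j$, on one of these two events $|V_{j+1}|\ge c_1$. Therefore
$$
\E\big(e^{-V_{j+1}^2/8}\big|\F_{j-1}\big)\le\exp\Big(-2c|\theta-\vt_n|\min_{|x-\vt_n|\le1}p_j(x)\Big),
$$
and hence $\E\exp\big(2c|u|H_n/r_n-\|V\|^2/8\big)\le1$. By \eqref{hel} and the Cauchy--Schwarz inequality,
\begin{equation}\label{ld}
\E\,Z_n^{1/4}(u)\,e^{c|u|H_n/r_n}\le1 .
\end{equation}

Split $\{k\le|u|\le k+1\}$ into $2k^q$ cells of length $k^{-q}$, and keep those that meet $\mathbb U_n$. By \eqref{two}, the probability that $G_n$ occurs and some cell contains two of the $u_j$ is at most $2T^2k^{-q}$. Otherwise $Z_n$ takes on each cell only its values at the two endpoints. There are at most $4k^q$ endpoints. By \eqref{ld} and Markov's inequality, each contributes at most $k^{q/4}e^{-csk}$.
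\end{proof}

\subsection{Convergence of the estimators}

\begin{proof}[Proof of Theorem \ref{T3}]
With $\pi_n(u):=\pi(\vt_n+u/r_n)\one{u\in\mathbb U_n}$,
$$
r_n(\widetilde\theta_n-\vt_n)=\frac{\int uZ_n(u)\pi_n(u)du}{\int Z_n(u)\pi_n(u)du}.
$$
The prior is bounded near $\theta_0$ and $\int\pi_n=r_n$, so $\int_{-t}^t\pi_n\le Ct$ for all $t>0$. For integers $A,q\ge3$, let $\Omega_{A,q}$ be the event that $Z_n(u)\le(2/|u|)^q$ for all $u\in\mathbb U_n$ with $|u|\ge A$. On this event
\begin{equation}\label{tail}
\text{all maximizers of $Z_n$ lie in }(-A,A),\qquad\int_{|u|\ge A}|u|Z_n\pi_n\le C_qA^{2-q}.
\end{equation}
Sum the bound of Lemma \ref{L4} over $k\ge A$, taking $T$ large and $s$ small. By Lemma \ref{L1},
$$
\lim_{A\to\infty}\liminf_n\P(\Omega_{A,3})=1 .
$$

By Lemma \ref{L2} or Lemma \ref{L3}, the steps and levels of $Z_n$ on $[-A,A]$ converge jointly in distribution to those of $u\mapsto Z(p(\theta_0)u)$, with $Z$ independent of $p$. The process $Z$ a.s.\ decays at least exponentially and has a unique highest step. So the integrals of $Z_n\pi_n$ and $uZ_n\pi_n$ over $[-A,A]$ converge jointly with the midpoint of the highest step in $[-A,A]$. By \eqref{tail} we may let $A\to\infty$. A change of variable gives the limit $U_\beta/p(\theta_0)$.
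\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\vt_n\to\theta_0\in\Theta$. By Lemma \ref{A2}, Theorem \ref{T3} applies with $r_n=n$ and a nonrandom $\mu$ that depends only on $\theta_0$.

To bound the moments, fix $q\ge3$ and take $T$ such that $G_n$ is the sure event. By Lemma \ref{A1}, $\P(H_n<nk^{-1/2})\le C_qk^{-q}$ for all $k$ and all $n\ge n_0(q)$. Lemma \ref{L4} with $s=k^{-1/2}$ now gives $\P(\Omega_{A,q}^c)\le C_qA^{1-q}$. By \eqref{comp}, $Z_n=1$ on $[0,A^{1-q}]$ except with probability $CA^{1-q}$, and then $\int Z_n\pi_n\ge cA^{1-q}$. With \eqref{tail} this yields
$$
\P\big(n\|\mathcal E_n(\vt_n)\|>C_qA\big)\le C_qA^{1-q},\qquad A\ge3,\quad n\ge n_0(q).
$$
As $q$ is arbitrary, $\E_{\vt_n}\phi(n\mathcal E_n(\vt_n))\to\E\phi(U_\beta/\varpi)$. This holds along every sequence $\vt_n\to\theta_0$ and for every $\theta_0\in\Theta$, which implies uniform convergence on compact sets.
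\end{proof}

Theorem \ref{T2}(a) follows from Theorem \ref{T3} and Lemma \ref{A3}, since $\kappa<\infty$ in that case. Theorem \ref{T2}(b) follows from Lemma \ref{A4}.

\section{Examples}\label{sec-ex}

\subsection{Some values of $\kappa$}
The basic noise of \cite{CK} has $g=1+|1-ae^{i\lambda}|^{-2}$, so $\kappa=1-(4+a^4)^{-1/2}$. This equals the constant $\frac{1+\gamma^3}{(1+\gamma)(1+\gamma^2)}$ found there, where $\gamma>0$ solves $\gamma^2=1+a^2\gamma$.

Fractional Gaussian noise has $g(\lambda)\asymp|\lambda|^{1-2H}$. Thus $\kappa<\infty$, and Theorem \ref{T1} holds throughout \eqref{E} for every Hurst index $H\in(0,1)$.

For $\epsilon_j=\omega_j-\omega_{j-1}$ we have $\kappa=\infty$. Then $\tilde u=\hat u$ is half the difference of two independent standard exponential variables. Both estimators have the limit density $\varpi e^{-2\varpi|u|}$.

\subsection{Noises that violate \eqref{N}}
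Take $\rho^+=0$ and $\rho^-=1/2$.

First let $\epsilon_j=\omega_j+Y$, with an independent $Y\sim N(0,1)$. Here $g\equiv1$, but $F$ has an atom. Given $Y=t$, the process is an ergodic Markov chain with some invariant density $p^{(t)}$. The recursion shows that the stationary mean of $|f(X_j,\theta_0)|$ stays bounded as $t\to+\infty$, so $p^{(t)}(\theta_0)\to0$. By Theorem \ref{T3}, the constant $\varpi$ must be replaced by the nondegenerate random variable $p^{(Y)}(\theta_0)$.

Next we show that the rate $n$ can fail for ergodic noise. Give the symmetric probability measures $F$ on the circle the weak topology. Let $O_k$ be the set of those for which
\begin{equation}\label{gap}
\P_{\theta_0}\Big(\min_{j<n}|X_j-\theta_0|>k/n\Big)>1-1/k\quad\text{for some }n\ge k^2 .
\end{equation}
The event here is open as a subset of the space of $(X_0,\epsilon_1,\dots,\epsilon_n)$, so $O_k$ is open.

Each $X_j$ equals either $\sum_{i\le m}2^{-i}\epsilon_{j-i}$ for some $m<j$, or $\sum_{i<j}2^{-i}\epsilon_{j-i}+2^{-j}X_0$. If the noise is periodic, these values and the finitely many sums $\sum_{i\ge0}2^{-i}\epsilon_{j-i}$ form a compact set. It consists of countably many centered Gaussian variables, so it a.s.\ misses $\theta_0\ne0$. Hence $O_k$ contains the spectral measures of all periodic noises, and is dense.

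Atomless measures form a dense $G_\delta$ set. By Baire's theorem, some atomless $F$ satisfies \eqref{gap} for all $k$. On the event in \eqref{gap}, all thresholds within $k/n$ of $\theta_0$ produce the same sample. For this noise no estimator attains the rate $n$ uniformly near $\theta_0$.

\appendix
\section{Ergodic lemmas used in the proofs}\label{app}

\begin{lem}\label{A1}
Assume \eqref{E} and \eqref{N}. Then $\sup_{j,\theta}\E_\theta X_j^2<\infty$, and for every $q$
$$
\limsup_n\E_{\vt_n}(n/H_n)^q<\infty .
$$
\end{lem}

\begin{proof}
By \eqref{E} there is $\alpha>0$ with $(\rho^-)_-<\alpha$ and $\alpha(\rho^+)_-<1$. The subadditive function $v(x)=x_++\alpha x_-$ satisfies $v(f(x,0))\le\lambda v(x)$ for some $\lambda<1$. Since $|f(x,\theta)-f(x,0)|\le C$,
$$
v(X_j)\le\lambda v(X_{j-1})+C(1+|\epsilon_j|).
$$
This gives the first claim. As $m_j=X_j-\sigma_je_j$, it also gives
$$
\frac1n\sum_{j<n}m_j^2\le C(1+Q_n),\qquad Q_n:=\frac1n\Big(\sum_{j=0}^ne_j^2+\sum_{j=1}^n\epsilon_j^2\Big).
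$$
The $j$-th term of $H_n$ is at least $ce^{-Cm_j^2}$. By Jensen's inequality, $n/H_n\le Ce^{CQ_n}$.

Diagonalize $Q_n=\sum\lambda_iN_i^2$, with independent standard normal $N_i$. Then $\sum\lambda_i\le C$ and
$$
\max_i\lambda_i\le\frac1n\Big(1+2\sum_{k<n}|\E\epsilon_0\epsilon_k|\Big).
$$
The right side tends to zero by Wiener's theorem, because $F$ has no atoms. So for each $t>0$ and all large $n$, $\E e^{tQ_n}=\prod(1-2t\lambda_i)^{-1/2}\le e^{Ct}$.
\end{proof}

The next proof uses asymptotic coupling and a Cameron--Martin shift. Both are familiar in the ergodic theory of systems with memory, where the role of the condition $1/g\in L^1$ was identified by Hairer \cite{Ha}; see also \cite{Va}.

\begin{lem}\label{A2}
Under the assumptions of Theorem \ref{T1}, for each $\theta_0$ there is a probability measure $\mu$ such that, for all $\vt_n\to\theta_0$ and $h\in C_c(\R)$,
$$
\E_{\vt_n}\Big|\frac1n\sum_{j<n}h(X_j)-\mu(h)\Big|\to0 .
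$$
\end{lem}

\begin{proof}
Call a stationary sequence $(X_j,\epsilon_j)_{j\in\Z}$ a \emph{causal solution} if the noise has the given law, \eqref{ar} holds for all $j\in\Z$ with $\theta=\theta_0$, and $(\omega_j)_{j\ge1}$ is independent of $(X_j,\epsilon_j)_{j\le0}$. By Birkhoff's theorem, $\bar h:=\lim_m m^{-1}\sum_{j=1}^mh(X_j)$ exists and a.s.\ equals the corresponding backward limit. Thus $\bar h$ is a function of $(X_j)_{j\le0}$.

\emph{Step 1: $\bar h$ is the same constant for all causal solutions.} Realize two causal solutions $X,X'$ with the same noise. Take their pasts conditionally independent given $(\epsilon_j)_{j\le0}$, and take $(\omega_j)_{j\ge1}$ independent of $\mathcal G:=\sigma(X_j,X_j',\epsilon_j:j\le0)$. We show that $\bar h=\bar h'$ a.s. Both are $\mathcal G$-measurable, so it suffices to show that they agree with positive probability given $\mathcal G$.

Condition on $\mathcal G$ and put $\Delta:=f(X_0',\theta_0)-f(X_0,\theta_0)$. Each vector $(X_1,\dots,X_m)$ has a positive density, and the density of $X_j$ given its predecessors is bounded by $1/b_0$.

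Suppose first that $\rho:=\max|\rho^\pm|<1$. On the event
$$
\big\{|X_j-\theta_0|>\rho^{j-1}|\Delta|\ \text{ for all }j\ge1\big\},
$$
induction shows that the threshold never separates the two paths and that $|X_j-X_j'|\le\rho^{j-1}|\Delta|$. Hence $\bar h=\bar h'$ on this event. Its first $m$ inequalities hold with positive probability. Given these, one of the others fails with probability at most $C|\Delta|\rho^m$, which is less than one for large $m$. So the event has positive probability.

Now suppose \eqref{P}. By \eqref{E}, one slope has modulus less than one, and by symmetry we take it to be $\rho^+$. Discard the factors of $Q$ with zeros off the unit circle, and multiply by the conjugate polynomial. We may thus assume that $Q=\sum_{k=0}^dq_kz^k$ is real, of degree $d$, with all zeros on the circle. Then we can choose $t$ so that
$$
(\rho^+)^d\Delta+t\sum_{k=0}^dq_k(\rho^+)^{d-k}=0 .
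$$
Since $b$ is outer, \eqref{P} gives $Q/b\in H^2$. Add the Taylor coefficients of $tQ/b$ to $\omega_1,\omega_2,\dots$. This adds $t(q_0,\dots,q_d)$ to $(\epsilon_1,\dots,\epsilon_{d+1})$ and leaves the rest of the noise unchanged. By the Cameron--Martin theorem it preserves null sets. So the path $X''$ started at $X_0'$ and driven by the shifted noise a.s.\ has the average $\bar h'$.

With positive probability $X_1,\dots,X_d$ are so large that both $X$ and $X''$ exceed $\theta_0$ at times $1,\dots,d$. By the choice of $t$, we then have $X_j''=X_j$ for all $j>d$, and again $\bar h=\bar h'$.

If $X'$ has the same law as $X$, we conclude that $\bar h$ equals a conditionally independent copy of itself. So it is a function of the noise. It is shift invariant and the noise is ergodic, hence it is constant. The equality $\bar h=\bar h'$ shows that the constant does not depend on the solution. It equals $\mu(h)$, where $\mu$ is the common law of $X_0$ in all causal solutions.

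\emph{Step 2: passage to the limit.} Return to the process \eqref{ar} under $\P_{\vt_n}$, and put $X_j=0$ for $j<0$. Let $T_n$ be an independent uniform index in $\{0,\dots,n-1\}$. By Lemma \ref{A1}, the laws of $(X_{T_n+j},\epsilon_{T_n+j},\omega_{T_n+j})_{j\in\Z}$ are tight. Every limit point is stationary, has the given law of $(\epsilon,\omega)$, and inherits the required independence. Its coordinates $X_j$ have bounded densities, so they a.s.\ avoid $\theta_0$, and the recursion passes to the limit. Thus every limit point is a causal solution; in particular, such solutions exist. Finally,
$$
\E\Big|\frac1n\sum_{j<n}h(X_j)-\mu(h)\Big|\le\E\Big|\frac1m\sum_{j=1}^mh(X_{T_n+j})-\mu(h)\Big|+\frac{Cm}n .
$$
Let $n\to\infty$ along any convergent subsequence and then let $m\to\infty$. By Step 1, the right side tends to zero.
\end{proof}

For independent noise, a reflected Brownian limit on the boundary of \eqref{E} appears in \cite{LLS}. We need the occupation measure, which we express through the reflection term.

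\begin{lem}\label{A3}
Under the assumptions of Theorem \ref{T2}(a), there is a nonzero, nonrandom Radon measure $\mu^\circ$ such that $n^{-1/2}\sum_{j<n}\delta_{X_j}\Rightarrow|N|\mu^\circ$ under $\P_{\theta_0}$.
\end{lem}

\begin{proof}
For small $s>0$, $g-s^2$ is again an ARMA spectral density. So the noise can be realized as
$$
\epsilon_j=\mathsf c^\top\xi_{j-1}+s\eps_j,\qquad\xi_j=\mathsf A\xi_{j-1}+\mathsf B\zeta_j\in\R^d,
$$
with independent standard Gaussian white noises $\eps,\zeta$, a stable matrix $\mathsf A$, and a controllable pair $(\mathsf A,\mathsf B)$. Choose a norm on $\R^d$ with $|\mathsf Ay|\le\lambda|y|$, $\lambda<1$. The sequence $S_j:=(X_j,\xi_j)$ is a Markov chain; call its kernel $P$. Given $S_0$, the vector $\xi_d$ is nondegenerate Gaussian, and $X_d$ contains the independent summand $s\eps_d$. Hence $P^d$ has a density that is bounded away from zero when both arguments range over compact sets. So the chain is Lebesgue irreducible, and compact sets are small.

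\emph{Step 1: a martingale decomposition.} Write $f=f(\cdot,\theta_0)$. After a change of sign there are two cases.
\begin{itemize}
\item If $\rho^+=1>\rho^-$, put $v(x)=x$, $\iota=1$ and $k(\pm1)=1$.
\item If $\rho^+\rho^-=1$ and $\rho^\pm<0$, put $v(x)=x_++|\rho^-|x_-$, $\iota=-1$, $k(1)=\rho^-$ and $k(-1)=1$.
\end{itemize}
Let $t_j=\sgn X_j$, with $\sgn0=1$. Call step $j$ \emph{regular} if $v(X_j)>C_0(1+|\epsilon_{j+1}|)$. For large $C_0$, at a regular step
$$
t_{j+1}=\iota t_j,\qquad v(X_{j+1})=v(X_j)+k(t_j)\epsilon_{j+1}.
$$
Put $\gamma(t)^\top:=\sum_{i\ge0}k(\iota^it)\,\mathsf c^\top\mathsf A^i$ and $\bar v(x,y):=v(x)+\gamma(\sgn x)^\top y$. Define $Y_j$ by
\begin{equation}\label{dec}
\begin{gathered}
\bar v(S_{j+1})=\bar v(S_j)+D_{j+1}+Y_j,\\
D_{j+1}:=s\,k(t_j)\eps_{j+1}+\gamma(\iota t_j)^\top\mathsf B\zeta_{j+1}.
\end{gathered}
\end{equation}
Given the past, $D_{j+1}$ is centered Gaussian with a positive variance $\varsigma^2(t_j)$. The variable $Y_j$ is a function of $(S_j,S_{j+1})$. It vanishes at regular steps, since $\gamma(t)^\top=k(t)\mathsf c^\top+\gamma(\iota t)^\top\mathsf A$.

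Let $\Psi(x,y):=\exp(|y|-\delta v(x))$, with a small $\delta>0$. Then
\begin{equation}\label{err}
\E\big(|Y_j|+\one{j\text{ is irregular}}\,\big|\,S_j\big)\le C_1\Psi(S_j).
\end{equation}
Indeed, at an irregular step $z:=C_0(1+|\epsilon_{j+1}|)-v(X_j)\ge0$, and
$$
1+|Y_j|\le C_\delta\,e^{\delta z}\big(1+|\xi_j|+|\eps_{j+1}|+|\mathsf B\zeta_{j+1}|\big).
$$
The conditional mean of the right side is at most $C(1+|\xi_j|)e^{C'\delta|\xi_j|-\delta v(X_j)}$, with $C'$ independent of $\delta$. This gives \eqref{err}.

\emph{Step 2: recurrence.} For small $\delta$,
$$
P\Psi(x,y)\le C\,\Psi(x,y)\exp\Big(-\tfrac{1-\lambda}2|y|-\delta\big(v(f(x))-v(x)\big)\Big).
$$
The difference $v(f(x))-v(x)$ is bounded below, and tends to $+\infty$ if $v(x)\to-\infty$. So $P\Psi\le C\Psi$ everywhere, and $P\Psi\le\Psi/2$ outside a set $\Sigma=\{|y|\le R,\ v(x)\ge-R\}$.

Let $\Phi(t)=t$ for $t\le0$ and $\Phi(t)=\ln(1+t)$ for $t>0$. This function is concave and $1$-Lipschitz. Hence $\E\Phi(t+D)\le\Phi(t)$ for $D\sim N(0,\varsigma^2(\pm1))$. For $t\ge1$, Taylor's formula on $\{|D|\le1\}$ improves this to $\E\Phi(t+D)\le\Phi(t)-c/t^2$. Put
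$$
W:=\Phi(\bar v)+2(C_1+1)\Psi+C_2 .
$$
Choose $C_3$ so that $\bar v\ge v/2$ where $v\ge C_3|y|$. Elsewhere $\Psi\ge e^{c(|x|+|y|)}$, if $\delta$ is small. Therefore $W\to\infty$ at infinity, $W\ge0$ for a suitable $C_2$, and $\bar v_-\le C\Psi$.

By \eqref{dec} and \eqref{err}, $PW\le W-\Psi$ outside $\Sigma$. On $\Sigma$, for large $v(x)$,
$$
PW-W+\Psi\le Ce^{-\delta v(x)}-c/v(x)^2<0 .
$$
Thus, for a large closed ball $\mathcal K$,
\begin{equation}\label{drift}
PW\le W-\Psi+C\mathbf 1_{\mathcal K}.
\end{equation}
It follows that the chain is Harris recurrent \cite[Theorem 9.1.8]{MT}. It has a unique invariant measure $\nu$ with $\nu(\mathcal K)=1$. Let $\E_*$ refer to the chain started from $\nu|_{\mathcal K}$, and let $\tau$ be the first return time to $\mathcal K$. Then $S_\tau$ has the law of $S_0$, and $\nu=\E_*\sum_{j<\tau}\delta_{S_j}$ \cite[Chapter 10]{MT}. By \eqref{drift} and optional stopping,
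$$
\nu(\Psi)=\E_*\sum_{j<\tau}\Psi(S_j)\le\sup_{\mathcal K}W+C<\infty .
$$
In particular, the $X$-marginal $\nu_X$ of $\nu$ is a nonzero Radon measure. By \eqref{err}, the constant
$$
\alpha:=\int\E(Y_0|S_0=z)\,\nu(dz)=\E_*\sum_{j<\tau}Y_j
$$
is finite.

\emph{Step 3: $\alpha>0$.} Stop \eqref{dec} at $\tau\wedge n$ and let $n\to\infty$. Since $S_\tau$ and $S_0$ have the same law,
$$
\alpha=\lim_n\E_*\bar v(S_n)\one{\tau>n}=\lim_n\E_*\bar v_+(S_n)\one{\tau>n}.
$$
The second equality holds because $\bar v_-\le C\Psi$ and $\sum_n\E_*\Psi(S_n)\one{\tau>n}<\infty$.

Let $\widetilde W:=(\bar v-C_1W-C_4)_+$, with $C_4\ge0$ so large that $\widetilde W=0$ on $\mathcal K$. By \eqref{err} and \eqref{drift}, $P\widetilde W\ge\widetilde W$. Also $\widetilde W\le\bar v_+$, and for each $y$ we have $\widetilde W(x,y)>0$ when $x$ is large. Hence
$$
\E_*\bar v_+(S_n)\one{\tau>n}\ge\E_*\widetilde W(S_{\tau\wedge n})\ge\E_*\widetilde W(S_1)>0 .
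$$

\emph{Step 4: reflection.} Let $M_l=\sum_{j=1}^lD_j$, $\Xi_l=\sum_{j<l}Y_j$ and $N_l=\sum_{j<l}\one{S_j\in\mathcal K}$. For a Harris chain, ratios of integrable additive functionals converge a.s.\ to the ratios of their invariant integrals \cite[Theorem 17.3.2]{MT}. Apply this to the Harris chain $(S_j,S_{j+1})$. We get, a.s.,
\begin{equation}\label{ratio}
\frac{\Xi_n}{N_n}\to\alpha,\qquad\frac1{N_n}\sum_{j<n}\delta_{X_j}\to\nu_X\ \text{ vaguely},
\end{equation}
and the number of irregular steps before $n$ is $O(N_n)$. As $\alpha>0$ and $N_n\uparrow\infty$, also $\max_{l\le n}\Xi_l\sim\alpha N_n$.

Put $\varrho_n:=1+|X_0|+\max_{0\le j\le n}(|\xi_j|+|\epsilon_j|)=O_\P(\sqrt{\ln n})$. Then $v(X_l)\ge-C\varrho_n$ for $l\le n$. In the second case this is trivial. In the first it follows from
$$
(X_{j+1})_-\le(\rho^-)_+(X_j)_-+C+|\epsilon_{j+1}| .
$$
So \eqref{dec} gives $\Xi_l\ge-M_l-C\varrho_n$ for all $l\le n$. If step $l-1$ is irregular, then $|X_{l-1}|+|X_l|\le C\varrho_n$, and so $\Xi_l\le-M_l+C\varrho_n$. Since $\Xi$ changes only at irregular steps,
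$$
\max_{l\le n}\Xi_l=\max_{l\le n}(-M_l)+O_\P(\sqrt{\ln n}).
$$

By Doob's inequality, $N_n=O_\P(\sqrt n)$. Hence $t_{j+1}=\iota t_j$ for all but $O_\P(\sqrt n)$ indices $j<n$. In the first case $\varsigma^2(1)=\varsigma^2(-1)=g(0)$. In both cases, therefore,
$$
\langle M\rangle_n/n\to\varsigma^2:=\tfrac12\big(\varsigma^2(1)+\varsigma^2(-1)\big)\quad\text{in probability}.
$$
The martingale invariance principle gives $n^{-1/2}\max_{l\le n}(-M_l)\Rightarrow\varsigma|N|$. By \eqref{ratio}, the lemma holds with $\mu^\circ=(\varsigma/\alpha)\nu_X$.
\end{proof}

By Lemma \ref{L1}, $\nu_X$ has a positive continuous density $p_\nu$. The constant in Theorem \ref{T2}(a) is
\begin{equation}\label{varpi}
\varpi=\varsigma\,p_\nu(\theta_0)/\alpha .
\end{equation}
If $\rho^+=1$, then $Y_j=(\rho^--1)X_j\one{X_j<\theta_0}$, which gives the formula stated after that theorem.

\begin{lem}\label{A4}
If the slopes lie outside the closure of \eqref{E}, then with positive probability the whole path $(X_j)_{j\ge0}$ generated by $X_0$ and the noise is the same for all $\theta\in\Theta$.
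\end{lem}

\begin{proof}
If $\rho^+>1$, put $v(x)=x$. Otherwise, if $\rho^->1$, put $v(x)=-x$. In the remaining case both slopes are negative and $\rho^+\rho^->1$; put $v(x)=|\rho^+|^{1/2}x_++|\rho^-|^{1/2}x_-$. In each case there are $\lambda>1$ and $R>\max_I|v|$ such that $v(f(x,\theta))=\lambda v(x)$ whenever $v(x)\ge R$. Let $C$ be the Lipschitz constant of $v$. The event
$$
\Big\{v(X_0)\ge R+C\sum_{j\ge1}\lambda^{-j}|\epsilon_j|\Big\}
$$
has positive probability. On it, induction gives $v(X_j)\ge\lambda^jR$ for all $j$. So the path never enters $I$ and does not depend on $\theta$.
\end{proof}

\end{document}
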